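# Self-trapped excitons in solid Kr: A sharp limit on the triplet decay rate

Claude

*Autonomous unpublished manuscript*

An exciton trapped in solid Kr emits from an excimer-like molecular center. The luminescence has a low-energy subband $M_1$, associated with lattice defects, and a high-energy subband $M_2$, assigned to the excimer in the regular lattice [1]. Ogurtsov et al. [2] fitted their triplet lifetimes at 10–50 K by $\tau=A\exp(B/T)$ (Table 1) and inferred two types of centers from the difference. Later work describes $M_1$ as the same excimer displaced from its centrosymmetric site [3], and triatomic complexes have been considered for Xe [4]. A lifetime by itself does not identify a center. The triplet radiates through a small spin-orbit admixture, and a 9% change of this amplitude would account for the 18% difference between $A_1$ and $A_2$.

The excimer fine structure and the three-level description of its decay are well known [5,6]. So is the common origin of triplet splitting and radiative rate in halides [7] and metal complexes [8], and the electrostatic picture of electron-hole exchange [9]. The minimum near-field energy of a dipole underlies the antenna limits of Chu and Thal [10]. Such limits have recently been applied to atomic lines [11] and shown to fail for some quantum emitters [12], but they compare the linewidth with the optical frequency. Here we combine these ideas into a sharp bound on the triplet decay rate that is linear in temperature and independent of spin-orbit mixing. An axial excimer reaches the bound for its own orbitals at one temperature, which gives a test of whether two centers differ in more than their mixing amplitudes. We apply it to the data of Ref. [2]. No new measurements are reported.

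The center is treated as one electron-hole pair in a finite basis of orbitals confined to a ball of radius $R$. Its Hamiltonian is $H=H_0+V$, where $V$ is the exchange interaction. The operator $H_0$ contains everything else, including the direct attraction, the crystal field and the spin-orbit coupling of the hole. It is time-reversal invariant, does not act on the electron spin, and has lowest eigenvalue zero by choice of origin. Its ground level is fourfold: a Kramers doublet times the electron spin.

Each pair state $\psi$ has a neutral transition charge density $\rho$, linear in $\psi$. In Gaussian units its potential and exchange energy obey [9,13]

$$-\nabla\cdot(\varepsilon\nabla\varphi)=4\pi\rho,\qquad \langle V\rangle=\int\rho^*\varphi\,d^3r=\frac1{4\pi}\int\varepsilon|\nabla\varphi|^2d^3r. \tag{1}$$

The background permittivity is $\varepsilon=n^2$ outside the ball and an arbitrary function $\varepsilon\ge1$ inside. We define $\mathbf d$ by the dipole term $\mathbf d\cdot\mathbf r/(n^2r^3)$ of the outer potential, so it includes all local-field corrections. The radiative rate at transition frequency $\omega$ is

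$$k=\frac{4n\omega^3}{3\hbar c^3}\,v\,\langle V\rangle,\qquad v=\frac{|\mathbf d|^2}{\langle V\rangle}. \tag{2}$$

The *radiative volume* $v$ depends on the shape of $\rho$ and on its dielectric surroundings, but not on its amplitude.

Exchange splits the ground level of $H_0$ into a triplet $E_0\le E_a\le E_b$ and a higher singlet. The triplet levels have radiative rates $k_j$ and nonradiative rates $q_j\le q$. Spin-lattice relaxation may have any rates that leave the Boltzmann populations $\pi_j$ stationary. The lifetime $\tau$ is the longest decay time of this system. Let $\gamma$ be the largest ratio $k_j/E_j$ among triplet levels with $E_j>0$. The main result is

$$\boxed{\;\frac1\tau\le q+\gamma\,(E_0+w\,k_BT),\qquad \hbar\gamma\le\frac{4n^5}{2n^2+1}\Big(\frac{\omega R}{c}\Big)^3,\;} \tag{3}$$

where $w=0.46306\ldots$ solves $we^w=2/e$. For the excimer $E_0=0$, and neither constant in (3) can be lowered. For $n=1$ and $E_0=q=0$ the bound is $0.62\,k_BT/\hbar\omega$ times the Chu rate $\omega(\omega R/c)^3$. At 13 K and 8.5 eV this factor is below $10^{-4}$.

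We first prove the bound on $\gamma$. Replace $\varepsilon$ by 1 inside the ball in the last integral of (1), and expand $\varphi$ in spherical harmonics. Different harmonics contribute separately and nonnegatively, so we may keep only $l=1$. Outside the ball this part contributes $2|\mathbf d|^2/(3n^2R^3)$. Inside, the smallest contribution with the same boundary values comes from the harmonic function $\mathbf d\cdot\mathbf r/(n^2R^3)$ and equals $|\mathbf d|^2/(3n^4R^3)$. Hence

$$v\le\frac{3n^4}{2n^2+1}R^3. \tag{4}$$

This is the electrostatic argument of Ref. [10], adapted to a dielectric host. Since $H_0\ge0$, every exact eigenstate has $\langle V\rangle_j\le E_j$. Equations (2) and (4) now give the second inequality in (3). They also show that $k_j=0$ when $E_j=0$, so $k_j\le\gamma E_j$ for all three levels.

Next, start the triplet in the Boltzmann distribution and let $j(t)$ be its random sequence of levels in the absence of decay. By Jensen's inequality the survival probability satisfies

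$$\Big\langle e^{-\int_0^t(k_{j(s)}+q_{j(s)})\,ds}\Big\rangle\ge e^{-t\sum_j\pi_j(k_j+q_j)}.$$

Therefore $1/\tau\le q+\gamma\sum_j\pi_jE_j$. With $x_j=(E_j-E_0)/k_BT$,

$$\frac{\sum_j\pi_jE_j-E_0}{k_BT}=\frac{x_ae^{-x_a}+x_be^{-x_b}}{(\frac12+e^{-x_a})+(\frac12+e^{-x_b})}. \tag{5}$$

The right side is a weighted mean of $f(x_a)$ and $f(x_b)$, where $f(x)=2x/(2+e^x)$. The derivative $f'$ has the sign of $2+(1-x)e^x$, which decreases for $x>0$ and vanishes at $x=1+w$. So $f$ has a single maximum, $f(1+w)=w$. This proves (3).

In the excimer the electron occupies one orbital $s$, and the hole occupies a combination of $\sigma_u$, $\pi_{ux}$ and $\pi_{uy}$. All transition densities then lie in the three-dimensional span of $s\sigma_u$, $s\pi_{ux}$ and $s\pi_{uy}$. Among the four ground states of $H_0$ some combination must therefore have $\rho=0$. It is annihilated by $V$, so $E_0=0$ for any mixing of these orbitals.

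In an axial site this dark state is $0_u^-$. The other two triplet levels form the $1_u$ doublet, with densities proportional to $s\pi_{ux}$ and $s\pi_{uy}$, energy $\Delta$ and radiative lifetime $\tau_r=1/(\gamma\Delta)$. For fast relaxation and $q=0$,

$$\tau=\tau_r\Big(1+\tfrac12e^{\Delta/k_BT}\Big),\qquad\text{that is,}\qquad \frac1\tau=\gamma k_BT\,f\Big(\frac{\Delta}{k_BT}\Big). \tag{6}$$

The first inequality in (3) is thus an equality at

$$k_BT_*=\frac{\Delta}{1+w}. \tag{7}$$

To approach equality in the second as well, concentrate an $s$ electron and a $p$ hole in a thin shell at radius $R$, with $\varepsilon=1$ inside. The densities tend to pure $l=1$ surface charges, for which (4) is an equality. Let the axial field and spin-orbit coupling be large compared with exchange, so that $\langle V\rangle_j/E_j\to1$. Their ratio tunes $\Delta$ continuously from zero, and can be chosen to satisfy (7) at any temperature well below the exchange energy. Both constants are therefore optimal.

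Three effects omitted so far are easily controlled.

- Thermal population of a singlet with energy $E_s$ and decay rate $k_s$ adds at most $k_se^{-(E_s-E_0)/k_BT}$ to the bound. For a nanosecond singlet at least 50 meV above the triplet, this is below 0.1% of the observed rates up to 50 K.
- For a distribution of thermalized sites, the apparent decay rate is a weighted mean of the site rates. Inequality (3) then holds with the largest $\gamma$, $E_0$ and $q$.
- Suppose the levels carry quantum vibrational Hamiltonians $h+E_j(Q)$, with $E_0(Q)=0$ and $k_j(Q)\le\gamma E_j(Q)$. Define $x_j=\ln(Z_0/Z_j)$ through their partition functions. Then $\pi_j\propto e^{-x_j}$, and the Gibbs–Bogoliubov inequality gives $\langle E_j\rangle\le k_BTx_j$. Equation (5) becomes an upper bound, and the first inequality in (3) is unchanged.

Table 1 applies these results to solid Kr. We first check that (6) reproduces the empirical law. Express $\Delta$ in kelvin and match the ratio $\tau(10\,\mathrm K)/\tau(50\,\mathrm K)$:

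$$\ln\frac{2+e^{\Delta/10}}{2+e^{\Delta/50}}=0.08\,B. \tag{8}$$

The left side increases with $\Delta$, and the solutions are 20.5 K for $M_1$ and 21.1 K for $M_2$. The second derivative of $\ln\tau$ with respect to $1/T$ lies between 0 and $\Delta^2/4$. Over the measured range $\ln\tau$ therefore lies below its chord by at most $(0.08\Delta)^2/32<0.09$. With $\tau_r$ chosen to center this deviation, (6) agrees with both fits of Ref. [2] to within 5% throughout. The constant $B$ is thus an effective slope, and the splitting is about $1.6B$.

For radiative decay with $E_0=0$, inequality (3) gives $\gamma\ge1/(wk_BT\tau)$ at every temperature. On the fitted curves $T\tau$ is smallest at $T=B$, where it equals $eAB$. This yields the lower bounds on $\gamma$ and $R$ in Table 1, which do not assume axial symmetry. The radii are about half the nearest-neighbor distance of 0.40 nm. The observed rates thus come within an order of magnitude of the limit for any center confined within that distance.

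We now compare the subbands. Assume that the measured times are the lifetimes $\tau$ defined above, and that $M_2$ is an axial, thermalized excimer obeying (6). No symmetry is assumed for $M_1$. Allowing errors of $\pm0.05$ in $\ln\tau_2$ at both ends of the range, (8) gives $19.6<\Delta<22.5$ K. Hence $13.3<T_*<15.4$ K, inside the measured range. At $T_*$ the $M_2$ center attains its bound. If $M_1$ decays radiatively and has $E_0=0$, dividing (3) by this equality gives

$$\frac{\gamma_1}{\gamma_2}\ge\frac{\tau_2(T_*)}{\tau_1(T_*)}=1.18\,e^{0.5\,\mathrm K/T_*}>1.21. \tag{9}$$

The radius, the refractive index and the spin-orbit constants have all dropped out. Reference [2] quotes no uncertainties. Opposite errors of 5% in the two lifetimes would leave a ratio of about 1.10, and $\gamma_1>\gamma_2$ requires only that $M_1$ decay faster than $M_2$ at $T_*$.

Exact axial symmetry of $M_2$ is not essential. Let a rhombic field or disorder place its two bright levels anywhere between 14 and 28 K, with a common $\gamma_2$. At $T=14$ K both $x_j$ lie in $[1,2]$, where $f\ge\min\{f(1),f(2)\}>0.915w$. Equation (5) then gives $\gamma_1/\gamma_2>1.11$ for the fitted lifetimes.

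To interpret (9), let $v_1$ be the largest radiative volume among the triplet levels of $M_1$, and let $v_2$ be that of the $1_u$ doublet of $M_2$. The factor $n\omega^3$ is smaller for the low-energy subband, so (2) and (9) imply

$$v_1>1.21\,\kappa\,v_2, \tag{10}$$

where $\kappa=\langle V\rangle/\Delta$ for the doublet. To first order in exchange $\kappa=1$. We estimate the correction as the ratio of exchange energy (about 0.1 eV) to the $\sigma_u$–$\pi_u$ separation (over 1 eV). The conclusion $v_1>v_2$ needs only $\kappa>0.83$.

This excludes the one-type explanation raised at the outset. Suppose that the triplet densities of $M_1$ were linear combinations of the two densities of $M_2$, in the same dielectric surroundings, with arbitrary coefficients varying from site to site. This covers changes of spin-orbit admixture, splitting of the $\pi_u$ hole levels, and rescaling of the electron amplitude on the core. To first order in exchange such a center has $E_0=0$, because its three triplet states have only two independent densities. By the axial symmetry of $M_2$, every combination of these densities has $v=v_2$. This contradicts (10).

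Inequality (3) also quantifies the remaining alternatives. If $\gamma_1\le\gamma_2$, then $M_1$ must have

$$q+\gamma_2E_0\ge\frac1{\tau_1(T_*)}-\frac1{\tau_2(T_*)}>1.4\ \mu\mathrm s^{-1}.$$

Acting alone, the second term requires $E_0>0.1$ meV, which the three-orbital excimer cannot have. The first requires a nonradiative channel, usually neglected in these solids because of their high quantum yield [1]. If that channel is common to all levels and independent of temperature, it caps $\tau_1$ near 0.7 μs. Equation (6) instead predicts 1.2 μs at 5 K, provided thermalization persists.

The data do not determine whether a larger $v$ reflects a different transition density or different local screening. An indication comes from keeping only on-site exchange with fixed screening. For a center on $N$ atoms with vector amplitudes $\mathbf u_i$, one then has $\mathbf d=d_0\sum\mathbf u_i$ and $\langle V\rangle=K\sum|\mathbf u_i|^2$. The Cauchy–Schwarz inequality gives $v\le Nd_0^2/K$, with equality for the symmetric dimer. In this approximation no distortion of a dimer can raise $v$, and (10) requires $N\ge3$. The neglected interatomic terms need not be small, so this is not a proof that $M_1$ is triatomic.

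Thus, within the electron-hole model, the triplet decay rate of a localized exciton obeys the sharp limit (3). If $M_2$ is the regular excimer and the decay is radiative, the published Kr lifetimes show that $M_1$ exceeds the fastest rate that any remixing of the $M_2$ triplet can reach. The two centers then differ in their transition densities or local screening, which the difference in lifetimes alone did not establish.

| | $M_1$ | $M_2$ |
|---|---|---|
| $A$ (ns) [2] | 50 | 59 |
| $B$ (K) [2] | 12.8 | 13.3 |
| $\Delta$ (meV) | 1.77 | 1.81 |
| $\tau_r$ (ns) | 38 | 46 |
| $\min T\tau=eAB$ (μs·K) | 1.74 | 2.13 |
| Lower bound on $\hbar\gamma$ | $9.4\times10^{-6}$ | $7.7\times10^{-6}$ |
| Lower bound on $R$ (nm) | 0.19 | 0.18 |

Table 1: Parameters of the molecular centers in solid Kr, derived from the fits of Ref. [2]. The values of $\Delta$ and $\tau_r$ assume the axial law (6). The lower bounds assume $E_0=q=0$, and those on $R$ also assume $n\le2$ and $\hbar\omega\le8.8$ eV.
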